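\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}[section]
\newtheorem{lemma}[thma]{Lemma}
\newtheorem{prop}[thma]{Proposition}
\newtheorem*{thma*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\PA}{\mathbb{P}_{\mathrm{Az}}}
\newcommand{\Ksm}{\mathbb{K}^{-1}_{1,1}}
\newcommand{\hc}{h^a_{\mathtt{c}}}
\newcommand{\hl}{h^a_{l}}
\newcommand{\mA}{\mu_{\mathrm{Ai}}}

\begin{document}

\title[Corridor heights in the two-periodic Aztec diamond]{A short proof of the
Airy limit for corridor heights in the two-periodic Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimers of weight $a$ in the two-periodic Aztec diamond form loops and long
paths. Beffara, Chhita and Johansson proved that, for $a<1/3$, the signed numbers
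of paths crossing intervals at the rough-smooth boundary converge to the extended
Airy kernel point process. We give a short proof of their theorem, starting from
the same two earlier asymptotic results as they do. Hadamard's inequality shows
that $n$ given $a$-dimers near this boundary are all present with probability at
most $4^{-n}$, as long as $n$ is not too large. Together with a Peierls bound, this
places the number of paths within $4/5$ of a known average of the height function.
Rounding to the nearest integer finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

A dimer model with periodic weights can have frozen, rough and smooth
phases~\cite{KOS06}. The interface between a rough and a smooth region is hard to
describe, because the configuration is random on both sides of it. The standard
example is the two-periodic Aztec diamond, whose inverse Kasteleyn matrix was
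computed by Chhita and Young~\cite{CY14}. Chhita and Johansson~\cite{CJ16} showed
that at the rough-smooth boundary this matrix is a small perturbation of that of the
full-plane smooth phase. Beffara, Chhita and Johansson~\cite{BCJ18} then proved that
certain averages of height differences converge to the extended Airy kernel point
process.

Neither result says which geometric objects carry the Airy statistics. This was
addressed in~\cite{BCJ22}, where the same three authors split the level lines of the
height function into loops and paths, and proved that for $a<1/3$ the signed counts
of paths have the Airy limit. Their argument adds four ingredients
to~\cite{CJ16,BCJ18}: a second averaging theorem, proved by a cumulant expansion;
couplings with the smooth phase; the absence of biinfinite paths in that phase,
proved with spanning trees and an analysis of Kasteleyn matrices on large boxes; and
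a Peierls bound for loops.

Later work has gone in other directions. Johansson and Mason~\cite{JM23} proved that
the last path converges to the Airy process when $a\to0$ at a suitable rate. Chhita,
Dauvergne and Finn~\cite{CDF26} found the limit of the height function for every
$a\in(0,1)$, and proved that a different family of paths, coming from Temperley's
bijection, converges to the Airy line ensemble. To our knowledge, the original proof
of the theorem of~\cite{BCJ22} is the only one so far.

In this paper we prove that theorem again, keeping only the Peierls bound from the
four ingredients. The other three are replaced by one determinant inequality and the
fact that a number of paths is an integer.

\subsection{The two-periodic Aztec diamond}
Put $e_1=(1,1)$ and $e_2=(-1,1)$. Call $(i,j)\in\mathbb{Z}^2$ \emph{white} if $i$ is
odd and $j$ is even, and \emph{black} if $i$ is even and $j$ is odd. The graph $D_m$
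consists of the white and black points of $[0,8m]^2$, two of them being adjacent when
they differ by $\pm e_1$ or $\pm e_2$. Faces are named by their centers. A face
$(i,j)$ with $i,j$ odd is an \emph{$a$-face} if $i+j\equiv2\pmod 4$ and a
\emph{$b$-face} if $i+j\equiv0\pmod 4$. Each edge borders exactly one such face. It
is accordingly an \emph{$a$-edge}, of weight $a\in(0,1)$, or a \emph{$b$-edge}, of
weight $1$. The measure $\PA$ gives each perfect matching of $D_m$ a probability
proportional to the product of its weights. The edges of the matching are the
\emph{dimers}.

\subsection{Squishing}
Orient every edge from white to black and contract every $b$-face to its center. This
is the \emph{squishing} of~\cite{BCJ22}, which goes back to an operation of
Young~\cite{You09}. Only the $a$-dimers survive it. They form double edges, oriented
loops, and oriented paths that join two points of the boundary; see
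Section~\ref{sec:comb}.

\subsection{Extended Airy kernel point process}
Fix real numbers $\beta_1<\dots<\beta_{L_1}$ and disjoint intervals
$A_p=[\alpha^l_p,\alpha^r_p]$, $1\le p\le L_2$, with $\alpha^l_p<\alpha^r_p$. Let
$\mA$ be the determinantal point process on
$\{\beta_1,\dots,\beta_{L_1}\}\times\mathbb{R}$ with the extended Airy
kernel~\cite{Joh03}
\[
\mathcal{A}(\tau,\zeta;\tau',\zeta')=
\begin{cases}
\ \ \int_0^\infty e^{-\lambda(\tau-\tau')}\mathrm{Ai}(\zeta+\lambda)
\mathrm{Ai}(\zeta'+\lambda)\,d\lambda,&\tau\ge\tau',\\[3pt]
-\int_{-\infty}^0 e^{-\lambda(\tau-\tau')}\mathrm{Ai}(\zeta+\lambda)
\mathrm{Ai}(\zeta'+\lambda)\,d\lambda,&\tau<\tau'.
\end{cases}
\]
The only property of $\mA$ that we use directly is that the counts
$\mA(\{\beta_q\}\times A_p)$ are integers.

\subsection{Informal statement of the theorem}
Place a rescaled copy of $\{\beta_q\}\times A_p$ at the rough-smooth boundary, and
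let $\kappa_m(\{\beta_q\}\times A_p)$ be the signed number of paths crossing it.

\begin{thma*}[Informal version of Theorem~\ref{thm:main}]
If $0<a<1/3$, then $\kappa_m$ converges in law to $\mA$.
\end{thma*}

The proof compares $\kappa_m$ with the averaged height difference $\mu_m$
of~\cite{BCJ18}. We show that $n$ prescribed $a$-dimers near the rough-smooth boundary
occur with probability at most $4^{-n}$ when $n\le\sqrt{\log m}$. A path has only
three ways to continue at each step, so no path comes near the faces over which one
averages. Hence $\mu_m-\kappa_m$ is due to loops alone. We do not need to show that
the loops cancel. It is enough to count them and obtain $|\mu_m-\kappa_m|\le4/5$,
because $\kappa_m$ is an integer and $\mu_m$ is asymptotically an integer.

\begin{remark}
Besides Kenyon's formula for dimer probabilities, we quote two results,
Theorems~\ref{thm:CJ} and~\ref{thm:BCJ}. Both predate~\cite{BCJ22} and are used there
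too, and neither involves loops or paths. No result proved in~\cite{BCJ22} is assumed.
The definitions and the Peierls argument are theirs, and we repeat them in full. Some
of their intermediate results hold for all $a<1$; we bypass these and do not reprove
them.
\end{remark}

\section{Combinatorial definitions}\label{sec:comb}

The centers of the $b$-faces form a square lattice with steps $\pm2e_1,\pm2e_2$, whose
cells are the $a$-faces. We call its vertices \emph{sites} and its edges \emph{bonds}.
Every vertex of $D_m$ is a corner of exactly one $b$-face. If that face lies outside
$D_m$, it has no other corner in $D_m$ and we call it a \emph{boundary site}. Squishing
turns each $a$-edge into an oriented bond, and distinct $a$-edges give distinct
oriented bonds, so we identify the two notions. By a \emph{cycle} we mean an oriented
simple cycle of bonds of length at least $4$. The length of $\gamma$ is written
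$|\gamma|$.

The $b$-dimers of a $b$-face cover as many white corners as black corners. So, except
at boundary sites, as many $a$-dimers enter a site as leave it. This remains true after
we delete the \emph{double edges}, that is, the pairs of opposite $a$-dimers on one
bond. The remaining $a$-dimers lie on distinct bonds and can be partitioned into
cycles, called \emph{loops}, and oriented trails from one boundary site to another,
called \emph{paths}. In~\cite{BCJ22} the partition is fixed by placing mirrors at sites
where four of these dimers meet. Our proof works for any rule, and we fix one.
(Requiring loops to be simple loses nothing: cutting a closed trail at a repeated site
does not change its total winding number around any face.)

The \emph{height function}~\cite{Thu90} equals $1$ at the face $(0,0)$. On crossing an
edge that points to the left, it changes by $+3$ if the edge is a dimer and by $-1$ if
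not. The signs are reversed if the edge points to the right. Its restriction $h^a$ to
the $a$-faces takes values in $4\mathbb{Z}$. A step between neighboring $a$-faces
crosses two opposite $a$-edges. Therefore $h^a$ jumps by $+4$ across a bond of a loop or
path that points to the left, by $-4$ across one that points to the right, and is
unchanged across all other bonds. Define the \emph{loop height} and the
\emph{corridor height} by
\begin{equation}\label{eq:split}
\begin{split}
\hl(f)&=4\,\#\{\text{clockwise loops around }f\}\\
&\qquad-4\,\#\{\text{counterclockwise loops around }f\},\\
\hc(f)&=h^a(f)-\hl(f).
\end{split}
\end{equation}
Across a bond of a loop, $\hl$ and $h^a$ make the same jump. Hence $\hc$ takes values in
$4\mathbb{Z}$ and \emph{changes only across bonds of paths}. In particular it is constant
on the corridors between the paths. It is the corridor height
of~\cite[Section 2]{BCJ22}.

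\section{Main theorem}

Let $c=a/(1+a^2)$, $\xi=-\frac12\sqrt{1-2c}$ and\footnote{In \cite{BCJ18,BCJ22}, $c_0$
is printed with $1+2c$ in place of $1+c$; the misprint is corrected in~\cite{CDF26}. Our
argument never uses the values of $\lambda_1,\lambda_2>0$. They only have to be the same
in Theorems~\ref{thm:main} and~\ref{thm:BCJ}.}
\[
c_0=\frac{(1-2c)^{2/3}}{(2c(1+c))^{1/3}},\qquad
\lambda_1=\frac{\sqrt{1-2c}}{2c_0},\qquad
\lambda_2=\frac{(1-2c)^{3/2}}{2c\,c_0^2}.
\]
Set $M=\lfloor\log m\rfloor$, $\rho_m=4\lfloor m(1+\xi)\rfloor$,
$\tau_m(q)=\lfloor\beta_q^2\lambda_1(2m)^{1/3}\rfloor$ and
\[
\beta_m(q,k)=2\lfloor\beta_q\lambda_2(2m)^{2/3}+k\lambda_2(\log m)^2\rfloor .
\]
For $j\in\{0,1\}$ and $1\le k\le M$, consider the $a$-faces
\begin{align*}
J^l_{p,q,j,k}&=\big(\rho_m-2\tau_m(q)-1+2\lfloor\alpha^l_p\lambda_1(2m)^{1/3}
-j\lambda_1(\log m)^2\rfloor\big)e_1-\beta_m(q,k)e_2,\\
J^r_{p,q,j,k}&=\big(\rho_m-2\tau_m(q)+1+2\lfloor\alpha^r_p\lambda_1(2m)^{1/3}
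+j\lambda_1(\log m)^2\rfloor\big)e_1-\beta_m(q,k)e_2,
\end{align*}
and define the integer
\[
\kappa_m(\{\beta_q\}\times A_p)
=\tfrac14\big(\hc(J^r_{p,q,1,1})-\hc(J^l_{p,q,1,1})\big).
\]
The following is \cite[Theorem 3.1]{BCJ22}.

\begin{thma}\label{thm:main}
Let $0<a<1/3$. As $m\to\infty$, the variables $\kappa_m(\{\beta_q\}\times A_p)$,
$1\le p\le L_2$, $1\le q\le L_1$, converge jointly in distribution to the variables
$\mA(\{\beta_q\}\times A_p)$.
\end{thma}

Section~\ref{sec:aux} states the two quoted results and two estimates.
Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:proof}, and the estimates
are proved in Sections~\ref{sec:hadamard} and~\ref{sec:peierls}.

\section{Auxiliary results}\label{sec:aux}

\subsection{The Kasteleyn matrix and its inverse}
For a black vertex $y$ and a white vertex $x$, let $K(y,x)$ be the weight of the edge
$xy$ if $x-y=\pm e_1$, $\mathrm{i}$ times this weight if $x-y=\pm e_2$, and $0$
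otherwise. Kenyon's formula~\cite{Ken97}, applied to distinct $a$-edges $(x_i,y_i)$ with
$x_i$ white, reads
\begin{equation}\label{eq:kenyon}
\PA\big[(x_1,y_1),\dots,(x_n,y_n)\text{ are dimers}\big]
=a^n\,\big|\det\big(K^{-1}(x_i,y_j)\big)_{i,j=1}^n\big|.
\end{equation}

For a white or black point $v=(v',v'')$ define $\eps_v\in\{0,1\}$ by
$v'+v''\equiv2\eps_v+1\pmod4$. Write $\langle\,\cdot\,\rangle$ for the average over the
torus $|u_1|=|u_2|=1$. For $x$ white and $y$ black, with $\delta=|\eps_x-\eps_y|$, the
inverse Kasteleyn matrix of the smooth phase is
\begin{equation}\label{eq:smooth}
\Ksm(x,y)=-\mathrm{i}^{1+\delta}\left\langle
\frac{a^{\eps_y}u_2^{1-\delta}+a^{1-\eps_y}u_1u_2^{\delta}}
{\tilde c(u_1,u_2)\;u_1^{(x'-y'+1)/2}\,u_2^{(x''-y''+1)/2}}\right\rangle,
\end{equation}
where $\tilde c(u_1,u_2)=2(1+a^2)+a(u_1+u_1^{-1})(u_2+u_2^{-1})$. Let
\[
\mathcal{C}=\frac{1-\sqrt{1-2c}}{\sqrt{2c}}\in(0,1),\qquad\text{so that}\qquad
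\mathcal{C}^2+\mathcal{C}^{-2}=\frac2c-2 .
\]
We work in the \emph{window}
\[
\mathcal{W}_m=\{(\rho_m+s)e_1+te_2:\ |s|\le Tm^{1/3},\ |t|\le Tm^{2/3}\}.
\]
The constant $T$ is fixed so large that, for large $m$, all the faces $J^l_{p,q,j,k}$ and
$J^r_{p,q,j,k}$ are at distance at least $m^{1/3}$ from the complement of $\mathcal{W}_m$.

\begin{thma}[Chhita and Johansson]\label{thm:CJ}
There is a constant $C=C(a,T)$ such that, for all large $m$, all white
$x\in\mathcal{W}_m$ and all black $y\in\mathcal{W}_m$,
\[
\big|K^{-1}(x,y)-\Ksm(x,y)\big|\le C\,m^{-1/3}\,\mathcal{C}^{(x-y)\cdot e_2/2}.
\]
\end{thma}

This is the upper bound contained in the asymptotic formula
of~\cite[Theorem 2.7]{CJ16}, in the version for bounded rescaled coordinates given
in~\cite[Section 6]{BCJ18}. That formula expresses the difference as
$m^{-1/3}\mathcal{C}^{(x-y)\cdot e_2/2}$ times a factor which stays bounded in the window.

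\subsection{Averaged height differences}
Define
\[
\mu_m(\{\beta_q\}\times A_p)
=\frac1{4M}\sum_{k=1}^M\big(h^a(J^r_{p,q,0,k})-h^a(J^l_{p,q,0,k})\big).
\]

\begin{thma}[{\cite[Theorem 1.1]{BCJ18}}]\label{thm:BCJ}
Let $0<a<1$. There is an $R>0$ such that, whenever all $|w_{p,q}|\le R$,
\[
\lim_{m\to\infty}\mathbb{E}_{\mathrm{Az}}
\Big[e^{\sum_{p,q}w_{p,q}\,\mu_m(\{\beta_q\}\times A_p)}\Big]
=\mathbb{E}\Big[e^{\sum_{p,q}w_{p,q}\,\mA(\{\beta_q\}\times A_p)}\Big].
\]
\end{thma}

In~\cite{BCJ18} any $M\to\infty$ with $M(\log m)^2=o(m^{1/3})$ is allowed, which covers our
choice. By the continuity theorem for moment generating functions, the variables
$\mu_m(\{\beta_q\}\times A_p)$ converge jointly in distribution to the variables
$\mA(\{\beta_q\}\times A_p)$.

\subsection{Sparsity of the $a$-dimers}
Our main estimate is the following. The edges in it may be far apart.

\begin{prop}\label{prop:sparse}
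Let $0<a<1/3$. For all large $m$, every set $S$ of $a$-edges in $\mathcal{W}_m$ with
$|S|\le\sqrt{\log m}$ satisfies
\[
\PA[\text{all edges of $S$ are dimers}]\le4^{-|S|}.
\]
\end{prop}

The proof is in Section~\ref{sec:hadamard}.

\subsection{Control of loops}

\begin{lemma}\label{lem:peierls}
\textup{(i)} Every cycle $\gamma$ satisfies $\PA[\gamma\text{ is a loop}]\le a^{|\gamma|}$.

\textup{(ii)} For $j\ge2$, at most $2(j-1)9^{j-1}$ cycles of length $2j$ surround a given
$a$-face.
\end{lemma}

The proof is in Section~\ref{sec:peierls}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $p$ and $q$, and abbreviate $\kappa_m=\kappa_m(\{\beta_q\}\times A_p)$ and
$\mu_m=\mu_m(\{\beta_q\}\times A_p)$. Write $F^l_k=J^l_{p,q,0,k}$ and
$F^r_k=J^r_{p,q,0,k}$ for $1\le k\le M$, and let $\mathcal{F}$ be the set of these $2M$
faces. Put
\[
d=\lfloor(\log m)^{1/3}\rfloor .
\]
For every fixed $\theta\in(0,1)$, the quantity $\theta^d$ tends to zero faster than any
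power of $1/\log m$. We need one lemma for paths and one for loops.

\begin{lemma}\label{lem:paths}
With probability tending to one, $\hc(F^l_k)=\hc(J^l_{p,q,1,1})$ and
$\hc(F^r_k)=\hc(J^r_{p,q,1,1})$ for all $1\le k\le M$.
\end{lemma}

\begin{proof}
Walk through neighboring $a$-faces from $J^l_{p,q,1,1}$ straight to $F^l_1$, and then
straight to $F^l_M$. This walk visits every $F^l_k$ and crosses $O((\log m)^3)$ bonds. If
$\hc$ is not constant along it, then a path uses one of these bonds. The path continues to
the boundary of $D_m$, which is at distance of order $m$. So it has $d$ consecutive dimers
starting with that bond. They lie on distinct bonds, inside $\mathcal{W}_m$.

For a given first bond there are at most $2\cdot3^{d-1}$ such sequences. By
Proposition~\ref{prop:sparse}, each is present with probability at most $4^{-d}$. The total
probability is $O\big((\log m)^3(3/4)^d\big)=o(1)$. The same argument applies to the faces
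with superscript $r$.
\end{proof}

\begin{lemma}\label{lem:loops}
With probability tending to one,
$\displaystyle\frac1{4M}\sum_{f\in\mathcal{F}}|\hl(f)|\le\frac45$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:peierls}, the probability that a loop longer than $d$ surrounds a face of
$\mathcal{F}$ is at most
\[
2M\sum_{j>d/2}2(j-1)9^{j-1}a^{2j}=O\big(Md\,(3a)^d\big)=o(1).
\]
Let $\mathcal{G}$ be the set of cycles of length at most $d$ that surround a face of
$\mathcal{F}$, and let $Z$ be the number of them that are loops. The faces of $\mathcal{F}$
are at mutual distances of order at least $(\log m)^2$. So for large $m$ each cycle in
$\mathcal{G}$ surrounds only one of them, and
$\frac14\sum_{f\in\mathcal{F}}|\hl(f)|\le Z$ outside the event above. It remains to show that
$\PA[Z>4M/5]\to0$.

By Lemma~\ref{lem:peierls}(ii),
\[
\sum_{\gamma\in\mathcal{G}}4^{-|\gamma|}
\le2M\sum_{j\ge2}2(j-1)\frac{9^{j-1}}{16^{j}}
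=\frac M4\sum_{i\ge1}i\Big(\frac9{16}\Big)^i=\frac{36}{49}M .
\]
Fix a positive integer $N$ and take $m$ so large that $Nd\le\sqrt{\log m}$. Distinct loops
have no dimer in common. Hence, by Proposition~\ref{prop:sparse}, distinct cycles
$\gamma_1,\dots,\gamma_N\in\mathcal{G}$ are all loops with probability at most
$4^{-|\gamma_1|-\dots-|\gamma_N|}$. Summing over these cycles gives
\[
\mathbb{E}_{\mathrm{Az}}\big[Z(Z-1)\cdots(Z-N+1)\big]\le\Big(\frac{36}{49}M\Big)^N .
\]
By Markov's inequality,
\[
\limsup_{m\to\infty}\PA\Big[Z>\frac45M\Big]
\le\lim_{m\to\infty}\bigg(\frac{36M/49}{4M/5-N}\bigg)^N=\Big(\frac{45}{49}\Big)^N .
\]
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:split} and Lemmas~\ref{lem:paths} and~\ref{lem:loops}, with probability tending
to one,
\[
|\mu_m-\kappa_m|
=\bigg|\frac1{4M}\sum_{k=1}^M\big(\hl(F^r_k)-\hl(F^l_k)\big)\bigg|\le\frac45 .
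\]
By Theorem~\ref{thm:BCJ}, $\mu_m$ converges in distribution to an integer-valued variable, so
$\operatorname{dist}(\mu_m,\mathbb{Z})\to0$ in probability. Suppose that
$|\mu_m-\kappa_m|\le4/5$ and $\operatorname{dist}(\mu_m,\mathbb{Z})<1/5$. Then the integer
nearest to $\mu_m$ differs from the integer $\kappa_m$ by less than $1$, so the two are equal.
Thus $|\mu_m-\kappa_m|=\operatorname{dist}(\mu_m,\mathbb{Z})$ with probability tending to one,
and $\mu_m-\kappa_m\to0$ in probability. This holds for each of the finitely many pairs
$(p,q)$, so the joint convergence of the $\mu_m$ passes to the $\kappa_m$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sparse}}\label{sec:hadamard}

We begin with two bounds on the explicit kernel~\eqref{eq:smooth}. The second is a weak form
of~\cite[Lemma 4.7]{CJ16}, and we include its short proof.

\begin{lemma}\label{lem:kernel}
There is a constant $C=C(a)$ such that, for every white $x$,
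\[
\sum_{y\ \mathrm{black}}|\Ksm(x,y)|^2\le\frac1{2(1-a^2)}
\]
and, for every black $y$,
\[
|\Ksm(x,y)|\le C\,\mathcal{C}^{|(x-y)\cdot e_2|/2}.
\]
\end{lemma}

\begin{proof}
Fix $x$, and let $N_0$ and $N_1$ be the numerators in~\eqref{eq:smooth} for $\eps_y=0$ and
$\eps_y=1$. Explicitly,
\[
(N_0,N_1)=\begin{cases}(u_2+au_1,\ a+u_1u_2),&\eps_x=0,\\
(1+au_1u_2,\ au_2+u_1),&\eps_x=1.\end{cases}
\]
In both cases, for $u_1=e^{\mathrm{i}\theta_1}$ and $u_2=e^{\mathrm{i}\theta_2}$,
\[
|N_0|^2+|N_1|^2=2(1+a^2)+4a\cos\theta_1\cos\theta_2=\tilde c .
\]
As $y$ runs over the black points with $\eps_y=\eps$, the entries $\Ksm(x,y)$ are, up to a
factor of modulus one, Fourier coefficients of $N_\eps/\tilde c$ with distinct indices.
Bessel's inequality and integration in $\theta_2$ give
\[
\sum_y|\Ksm(x,y)|^2\le\Big\langle\frac1{\tilde c}\Big\rangle
=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta_1}{\sqrt{4(1+a^2)^2-16a^2\cos^2\theta_1}}
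\le\frac1{2(1-a^2)} .
\]

For the second bound, put $E_{k,\ell}=\langle u_1^ku_2^\ell/\tilde c\rangle$.
By~\eqref{eq:smooth}, $|\Ksm(x,y)|$ is at most a sum of two terms $|E_{k,\ell}|$, in each of
which $k-\ell$ is within $1$ of $(x-y)\cdot e_2/2$. So it suffices to show that
$E_{k,\ell}=O(\mathcal{C}^{|k-\ell|})$. Substitute $u_1=e^{\mathrm{i}\phi}$ and
$u_2=e^{\mathrm{i}(\theta-\phi)}$, and define $t=t(\theta)\in(0,1)$ by
\[
a(t+t^{-1})=2(1+a^2)+2a\cos\theta .
\]
Then $t+t^{-1}\ge2/c-2$, so $t\le\mathcal{C}^2$. We have
$u_1^ku_2^\ell=e^{\mathrm{i}\ell\theta}e^{\mathrm{i}(k-\ell)\phi}$ and, by the series for the
Poisson kernel,
\[
\frac1{\tilde c}=\frac1{a\,(t+t^{-1}+2\cos(2\phi-\theta))}
=\frac1{a(t^{-1}-t)}\sum_{j\in\mathbb{Z}}(-t)^{|j|}e^{\mathrm{i}j(2\phi-\theta)} .
\]
Only a term with $2j=\ell-k$ survives integration in $\phi$. Hence
$|E_{k,\ell}|\le\mathcal{C}^{|k-\ell|}/\big(a(\mathcal{C}^{-2}-\mathcal{C}^2)\big)$.
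\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $S=\{(x_1,y_1),\dots,(x_n,y_n)\}$ with $x_i$ white and $n\ge1$. We may assume that the
$y_j$ are distinct, since otherwise the probability is zero. Consider the $n\times n$ matrices
\[
P=\big(K^{-1}(x_i,y_j)\big)\qquad\text{and}\qquad Q=\big(\Ksm(x_i,y_j)\big).
\]
Since $a<1/3$, we have $1/(2(1-a^2))\le9/16$. By Lemma~\ref{lem:kernel}, every row of $Q$
therefore has Euclidean norm at most $3/4$. Hadamard's inequality gives
\[
|\det Q|\le(3/4)^n .
\]

To compare $P$ with $Q$, we conjugate as in~\cite[Section 3]{BCJ18}. Multiply the $(i,j)$
entry of both matrices by $\mathcal{C}^{-(x_i-x_j)\cdot e_2/2}$, which changes neither
determinant. As $|(x_j-y_j)\cdot e_2|\le2$, this multiplier is at most
$\mathcal{C}^{-1}\mathcal{C}^{-(x_i-y_j)\cdot e_2/2}$. By Lemma~\ref{lem:kernel} and
Theorem~\ref{thm:CJ}, there is a constant $C_1\geq1$ such that the new entries of $Q$ have
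modulus at most $C_1$ and those of $P-Q$ have modulus at most $C_1m^{-1/3}$. Comparing the
$n!$ products in the two determinants one at a time, we get
\[
|\det P-\det Q|\le n!\,n\,(2C_1)^n\,m^{-1/3}.
\]
By~\eqref{eq:kenyon},
\[
\PA[\text{all edges of $S$ are dimers}]
\le\Big(\frac{3a}4\Big)^n\Big(1+n!\,n\,\Big(\frac{8C_1}3\Big)^nm^{-1/3}\Big).
\]
Uniformly in $n\le\sqrt{\log m}$ we have $n!\,n\,(8C_1/3)^n\le m^{o(1)}$. So for large $m$ the
last factor is at most $1/(3a)$, and the probability is at most
$(3a)^{n-1}4^{-n}\le4^{-n}$.
\end{proof}

\section{Peierls argument for loops}\label{sec:peierls}

The argument for part (i) is that of~\cite[Section 9]{BCJ22}.

\begin{proof}[Proof of Lemma~\ref{lem:peierls}]
(i) We may assume that $\gamma$ is a loop of some matching. Let its $a$-edges be
$(x_1,y_1),\dots,(x_n,y_n)$ in order, with $x_i$ white and $x_{n+1}=x_1$. The vertices $y_i$
and $x_{i+1}$ are corners of opposite colors of the same $b$-face, so they are joined by a
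$b$-edge. In a matching that contains $\gamma$, replace the dimers $(x_i,y_i)$ by the edges
$(x_{i+1},y_i)$. The result is again a perfect matching. This map is injective and multiplies
the weight by $a^{-n}$. Hence $a^{-n}\,\PA[\gamma\text{ is a loop}]\le1$.

(ii) Identify the lattice of sites with $\mathbb{Z}^2$ so that the given face is $[0,1]^2$. A
cycle around this face uses a bond $\{i\}\times[0,1]$ with $i\ge1$, and it visits a site whose
first coordinate is at most $0$. It thus has at least $2i$ horizontal steps and at least $2$
vertical steps, so $i\le j-1$. There are at most $2(j-1)$ choices for this bond and its
orientation. Each of the next $2j-2$ steps can be taken in at most three ways, and the last
step is forced.
\end{proof}

\end{document}
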